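\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Blow}[1]{\mathbb{CP}^2\#{#1}\overline{\mathbb{CP}}^2}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theoremin}{Theorem}
\newtheorem{corollaryin}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{K\"ahler Ricci Flow on Toric Fano Manifolds\\ by an Explicit Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a toric symmetric K\"ahler Ricci flow on a toric
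Fano manifold has bounded curvature and converges to a K\"ahler Ricci soliton.
It uses one monotone integral and the maximum principle. It needs no estimate
of Perelman, no blowup analysis and no pluripotential theory. We also give brief
proofs of the two accompanying theorems of Chen and Wang on general Fano surfaces.
\end{abstract}

\section{Introduction}

This note concerns the theorem of Chen and Wang \cite{CW} that, on a toric Fano
surface, the K\"ahler Ricci flow carries a toric symmetric metric to a K\"ahler
Ricci soliton (KRS). Our purpose is to prove it by elementary means.

Cao \cite{Cao} proved that the flow in the canonical class of a Fano manifold
exists for all time. Perelman bounded its scalar curvature, diameter and Ricci
potential, and showed that it does not collapse (see \cite{ST}). The two original
proofs of toric convergence start from these deep estimates. Zhu \cite{Zhu}
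combines them with the convexity argument of Wang and Zhu \cite{WZ}, the modified
K-energy, and a $C^0$-estimate of Tian and Zhu. Chen and Wang combine them with
blowup analysis, the description of toric bubbles in \cite{CLW}, and the
classification of Fano surfaces. We prove the following without these tools.

\begin{theoremin}\label{thm:toric}
Let $(M,J)$ be a toric Fano manifold of any dimension, and let $g(t)$,
$0\le t<\infty$, be a K\"ahler Ricci flow in $2\pi c_1(M)$ with $g(0)$ invariant
under the compact torus. Then the Riemannian curvature is uniformly bounded along
the flow. Moreover, for every sequence $t_i\to\infty$ there are elements
$\sigma_i$ of the complex torus such that a subsequence of $\sigma_i^*g(t_i)$
converges in $C^\infty$ to a KRS metric on $(M,J)$.
\end{theoremin}

For surfaces this is the main result of \cite{CW}: it is their Theorem~3 together
with the convergence they deduce from it. The $\sigma_i$ are holomorphic, so the
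complex structure never moves.

On the open orbit the flow is the equation $\dot u=\log\det D^2u+u$ for a convex
function $u$ on $\R^n$. The proof has three steps. First, the Ding functional
shows that $u$, suitably translated, always grows at some definite linear rate.
Second, if $w$ is the initial potential, then
\[
 (1+e^t)\,w(\varepsilon x)-Be^{2t}
\]
is a subsolution. Its slope increases exponentially, so after a fixed waiting time
it turns linear growth into a $C^0$ bound. Third, after a further fixed time the
maximum principle turns the $C^0$ bound into a bound on the metric.

The first step is a weak form of the coercivity estimate of Berman and Berndtsson
\cite{BB}, who obtained weak convergence of the flow by pluripotential theory.
The third is a variant of the smoothing estimates of Song and Tian \cite{SoT}.
Guedj and Zeriahi \cite{GZ} suggested applying smoothing to the long time behavior
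on Fano manifolds. Their passage from unbounded to bounded potentials rests on the
theorems of Skoda and Ko{\l}odziej. Huang and Zhu \cite{HZ} recently combined an
energy bound with smoothing for the toric generalized K\"ahler Ricci flow, using
weak flows and the existence of the soliton. Klemyatin \cite{Kl} avoids Perelman's
estimates for invariant flows when a K\"ahler Einstein (KE) metric is known to
exist and $\Aut_0(M)$ has finite center. The contribution of this note is the
second step. The explicit barrier joins the other two steps directly, and no
soliton has to be known in advance. Thus we also recover the following case of
\cite{WZ}.

\begin{corollaryin}\label{cor}
The surfaces $\CP^2$, $\CP^1\times\CP^1$ and $\Blow{3}$ carry KE metrics, while
$\Blow{}$ and $\Blow{2}$ carry KRS metrics which are not Einstein.
\end{corollaryin}

Chen and Wang reach the toric theorem through two statements which assume no
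symmetry. We do not need them, but we prove them too, so that all theorems of
\cite{CW} are covered.

\begin{theoremin}\label{thm:bounded}
Let $g(t)$ be a K\"ahler Ricci flow with uniformly bounded curvature on a Fano
surface $(M,J)$. Every sequence of times tending to infinity has a subsequence
$t_i$ for which there are diffeomorphisms $\Phi_i$ of $M$ with
$\Phi_i^*g(t_i)\to h$ and $\Phi_i^*J\to J$ in $C^\infty$, where $h$ is a KRS
metric on $(M,J)$.
\end{theoremin}

\begin{theoremin}\label{thm:bubble}
If the curvature of a K\"ahler Ricci flow on a Fano surface is unbounded, then
each deepest bubble is a finite quotient of a hyper K\"ahler ALE manifold and has
no compact divisor.
\end{theoremin}

For Theorem~\ref{thm:bounded}, a dimension count replaces the case division and
the exponential decay argument of \cite{CW}. For Theorem~\ref{thm:bubble} we follow
\cite{CW} and only shorten the step on the fundamental group. Perelman's estimates
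are used for these two theorems alone.

Section 2 fixes notation and states the results we quote.
Theorems~\ref{thm:toric}, \ref{thm:bounded} and \ref{thm:bubble} are proved in
sections 3, 4 and 5, which are independent of each other.

\section{Setup and notation}

The K\"ahler Ricci flow is $\dot\omega=\omega-\Ric(\omega)$ with
$[\omega]=2\pi c_1(M)$. A KRS is a metric with $\Ric(\omega)-\omega=\ddb\theta$,
where $\nabla\theta$ is holomorphic. In Riemannian terms,
$\Ric_h-h=\mathscr L_{\nabla\theta'}h$ for a constant multiple $\theta'$ of $\theta$.

Let $M^n$ be a toric Fano manifold. On its open orbit $(\C^*)^n$ write
$z_j=e^{x_j/2+\sqrt{-1}\vartheta_j}$. Let $P\subset\R^n$ be the anticanonical
polytope, which has $0$ in its interior, and put
\[
 v(x)=\max_{p\in P}\,\langle p,x\rangle .
\]
An invariant K\"ahler form in $2\pi c_1(M)$ is the Ricci form of an invariant
volume form $e^{-u(x)}dx\,d\vartheta$ on $M$. We call $u$ a \emph{potential}. On
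the open orbit the K\"ahler form is $\ddb u$, and its Ricci form is
$-\ddb\log\det D^2u$. We use the following standard facts (see \cite{WZ,BB}).
\begin{itemize}
\item $D^2u>0$, the function $u-v$ is bounded, and $\nabla u$ is a diffeomorphism
 onto the interior of $P$.
\item The difference of two potentials, the function $u+\log\det D^2u$, and the
 components of $\nabla u$ extend smoothly to $M$. The last are Hamiltonians of the
 torus action, so their metric gradients are holomorphic.
\item The translation $x\mapsto x+a$ is an element of the complex torus, and it
 takes potentials to potentials.
\end{itemize}

Let $\omega$ be the initial K\"ahler form, $w$ a potential for it, and
$f=w+\log\det D^2w$. Fix $K$ with $|f|\le K$ and $|w-v|\le K$. The flow is given by
\begin{equation}\label{eq:real}
 \dot u=\log\det D^2u+u,\qquad u(\cdot,0)=w .
\end{equation}
For $\varphi=u-w$ and $\omega_\varphi=\omega+\ddb\varphi$ this reads
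\begin{equation}\label{eq:complex}
 \dot\varphi=\log\frac{\omega_\varphi^n}{\omega^n}+\varphi+f .
\end{equation}
By \cite{Cao}, $\varphi$ is smooth on $M\times[0,\infty)$, and it is invariant by
uniqueness. The only other estimate quoted for Theorem~\ref{thm:toric} is the usual
interior regularity. It is proved by the maximum principle in
\cite[Corollary 1.2]{SW} for the unnormalized flow, which differs from ours by a
rescaling.

\begin{proposition}[\cite{SW}]\label{prop:interior}
If a K\"ahler Ricci flow satisfies $N^{-1}\omega\le\omega(t)\le N\omega$ on
$M\times[1,2]$, then $\|\omega(t)\|_{C^k(M,\omega)}\le C(k,N,\omega)$ for all $k$
and all $t\in[\frac32,2]$.
\end{proposition}

In sections 4 and 5 we also use the following.

\begin{proposition}[Perelman, see \cite{ST}]\label{prop:perelman}
Along a K\"ahler Ricci flow on a Fano surface the scalar curvature $R$ is uniformly
bounded, and there is $\kappa>0$ with $\Vol B_{g(t)}(x,r)\ge\kappa r^4$ for all
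$x$, $t$ and $0<r<1$.
\end{proposition}

\section{Curvature Bound and Convergence on Toric Fano Manifolds}

This section contains the proof of Theorem~\ref{thm:toric}. For $s\ge0$ let $a_s$ be
the minimum point of $u(\cdot,s)$, and restart the flow there:
\[
 u^s(x,t)=u(x+a_s,\,s+t)-e^t\,u(a_s,s).
\]
Then $u^s$ satisfies the differential equation in \eqref{eq:real}, and
$\varphi^s=u^s-w$ satisfies \eqref{eq:complex}. The metric of $u^s(\cdot,t)$ is the
pullback of $g(s+t)$ by an element of the complex torus. Constants denoted by $C$
do not depend on $s$. Fix $\delta>0$ with $B(0,2\delta)\subset P$.

Since $0$ is interior to $P$, the strictly convex function
$\xi\mapsto\int_Pe^{\langle\xi,p\rangle}dp$ is proper. Let $\xi$ be its minimum
point. Then the probability measure $\mu=e^{\langle\xi,p\rangle+c}dp$ on $P$ has
barycenter $0$. For a potential $u$, with Legendre transform
$u^*(p)=\sup_x(\langle p,x\rangle-u(x))$, the modified Ding functional is
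\[
 \cD(u)=\int_Pu^*\,d\mu-\log\int_{\R^n}e^{-u}dx .
\]
Replacing $u$ by $u(\cdot+a)+c'$ subtracts $\langle a,p\rangle+c'$ from $u^*$, so
it does not change $\cD$. Let $\nu$ be the probability measure proportional to
$e^{-u}dx$. The pullback of $\mu$ by $\nabla u$ is a probability measure $e^F\nu$,
where
\begin{equation}\label{eq:F}
 F=\log\det D^2u+u+\langle\xi,\nabla u\rangle+\text{const}.
\end{equation}
Put $I(u)=\int F(e^F-1)\,d\nu$. Then $I\ge0$, with equality only if $F\equiv0$.

\begin{lemma}\label{lem:ding}
Along the flow, $\frac{d}{dt}\cD=-I$ and $\cD$ is bounded below. Moreover,
\begin{equation}\label{eq:linear}
 \delta|x|-C\le u^s(x,0)\le v(x)\qquad\text{for all } s\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_tu^*(\nabla u(x))=-\dot u(x)$, and $\dot u$ is bounded on finite
time intervals. Hence $\frac{d}{dt}\cD=-\int\dot u\,(e^F-1)\,d\nu$. Now
$\int\nabla u\,e^Fd\nu=\int p\,d\mu=0$, and $\int\nabla u\,d\nu=0$ by integration
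by parts. By \eqref{eq:real} and \eqref{eq:F} we may therefore replace $\dot u$ by
$F$, which gives $\frac{d}{dt}\cD=-I$.

Let $U=u^s(\cdot,0)$. Since $\min U=U(0)=0$ and $\nabla U\in P$, we have
$0\le U\le v$ and $U^*\ge0$. Put $m=\int U^*d\mu$. For $|p|\le\delta$, convexity
bounds $U^*(p)$ by its average over $B(p,\delta)$, so $U^*(p)\le Cm$. Taking
$p=\delta x/|x|$ in $U(x)\ge\langle p,x\rangle-U^*(p)$ gives
\[
 U(x)\ge\delta|x|-Cm .
\]
As $U\ge0$, it follows that $U\ge U/(1+m)\ge\delta|x|/(1+m)-C$. Hence
$\int e^{-U}dx\le C(1+m)^n$, and
\[
 \cD(w)\ge\cD(u(\cdot,s))=\cD(U)\ge m-n\log(1+m)-C .
\]
So $\cD$ is bounded below and $m\le C$, which proves \eqref{eq:linear}.
\end{proof}

The next lemma is the key point.

\begin{lemma}\label{lem:barrier}
There is $T>0$ such that $|\varphi^s|\le C$ on $M\times[T,T+2]$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,\frac12)$ with $2\varepsilon v(x)\le\delta|x|$, and define
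$T>0$ by $\varepsilon(1+e^T)=1$. Consider
\[
 b(x,t)=(1+e^t)\,w(\varepsilon x)-Be^{2t}.
\]
Since $\log\det D^2w=f-w$, the terms containing $w(\varepsilon x)$ cancel in
\[
 \log\det D^2b+b-\dot b
 =n\log\big(\varepsilon^2(1+e^t)\big)+f(\varepsilon x)+Be^{2t}.
\]
Fix $B$, independent of $s$, so large that the right side is positive for $t\ge0$
and, by \eqref{eq:linear},
\[
 b(x,0)\le\delta|x|+2K-B<u^s(x,0).
\]

We claim that $u^s>b$ for $t<T$. For $T'<T$, the function
$u^s-b-\big(1-\varepsilon(1+e^t)\big)v$ is bounded on $\R^n\times[0,T']$. So
$u^s-b\to+\infty$ as $|x|\to\infty$, uniformly in $t\le T'$. If the claim fails,
there is thus a first time $t>0$ and a point at which $u^s=b$. There
$\dot u^s\le\dot b$ and $D^2u^s\ge D^2b>0$, whence
\[
 \dot u^s=\log\det D^2u^s+u^s\ge\log\det D^2b+b>\dot b ,
\]
a contradiction. Letting $t\to T$, we obtain
\[
 u^s(x,T)\ge\varepsilon^{-1}w(\varepsilon x)-Be^{2T}\ge v(x)-C .
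\]

Thus $\varphi^s(\cdot,T)\ge-C$, while $\varphi^s(\cdot,0)\le K$ by
\eqref{eq:linear}. The maximum principle for \eqref{eq:complex} on $M$ gives
\[
 \tfrac{d}{dt}\max\varphi^s\le\max\varphi^s+K,\qquad
 \tfrac{d}{dt}\min\varphi^s\ge\min\varphi^s-K .
\]
Integrate the first inequality over $[0,T+2]$ and the second over $[T,T+2]$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\varphi$ solves \eqref{eq:complex} on $M\times[0,2]$ and $|\varphi|\le L$, then
$C^{-1}\omega\le\omega_\varphi\le C\omega$ on $M\times[1,2]$, where $C$ depends
only on $L$, $K$ and $\omega$.
\end{lemma}

\begin{proof}
Let $\Delta=\tr_{\omega_\varphi}\ddb$, $\Box=\partial_t-\Delta$ and
$S=\tr_{\omega_\varphi}\omega$. Then
\[
 \Box\dot\varphi=\dot\varphi,\qquad
 \Box\varphi=\dot\varphi-n+S,\qquad
 \Box\log S\le C_0S .
\]
The third formula is the parabolic Schwarz lemma, with $C_0\ge0$ depending only on
the curvature of $\omega$. Indeed, with inner products taken in $\omega_\varphi$,
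we have $\partial_t\log S=\langle\Ric(\omega_\varphi),\omega\rangle/S-1$, and the
Chern--Lu inequality says
$\Delta\log S\ge\langle\Ric(\omega_\varphi),\omega\rangle/S-C_0S$.

The first two formulas give
\[
 \Box\big((1-e^{-t})\dot\varphi-\varphi-nt\big)=-S<0 .
\]
So the function in parentheses is at most $L$. For $t\in[1,2]$ this yields
$\dot\varphi\le C$, that is, $\omega_\varphi^n\le C\omega^n$.

Next put $A=2C_0+1$ and $Q=t\log S-A\varphi$. By \eqref{eq:complex} and the
inequality of arithmetic and geometric means, $-\dot\varphi\le n\log S+C$. Hence
\[
 \Box Q\le\log S+2C_0S-A(\dot\varphi-n+S)\le(1+An)\log S-S+C .
\]
If $Q$ attains its maximum at a positive time, then $S\le C$ at that point. At
$t=0$ we have $Q\le AL$. In both cases $Q\le C$ everywhere, so $S\le C$ for
$t\in[1,2]$. The eigenvalues of $\omega_\varphi$ relative to $\omega$ are now
bounded below and their product is bounded above. The lemma follows.
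\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
By Lemmas~\ref{lem:barrier} and \ref{lem:smooth} and
Proposition~\ref{prop:interior}, for $t\in[T+\frac32,T+2]$ the metrics
$\omega_{\varphi^s(t)}$ are bounded below by $C^{-1}\omega$ and bounded in every
$C^k$, uniformly in $s$. The one at $t=T+2$ is isometric to $g(s+T+2)$. Since
$M\times[0,T+2]$ is compact, the curvature is bounded along the whole flow.

Given $t_i\to\infty$, put $s_i=t_i-T-2$. By elliptic estimates and
\eqref{eq:complex}, the $\varphi^{s_i}$ are bounded in every $C^k$ on
$M\times[T+\frac32,T+2]$. So a subsequence converges smoothly to a solution
$u^\infty-w$ of \eqref{eq:complex}. Both $\cD$ and $I$ are continuous under smooth
convergence on $M$. By Lemma~\ref{lem:ding}, $\cD(u(\cdot,t))$ has a finite limit
as $t\to\infty$, so $\cD$ is constant along $u^\infty$. Therefore $I=0$ and
$F\equiv0$ along $u^\infty$. Applying $\ddb$ to \eqref{eq:F}, we find that
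$\omega_\infty=\ddb u^\infty(\cdot,T+2)$ satisfies
\[
 \Ric(\omega_\infty)-\omega_\infty=\ddb\theta,\qquad
 \theta=\langle\xi,\nabla u^\infty(\cdot,T+2)\rangle .
\]
The metric gradient of $\theta$ is holomorphic, so $\omega_\infty$ is a KRS. It is
the limit of $\sigma_i^*\omega(t_i)$, where $\sigma_i$ is translation by $a_{s_i}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The limit is KE exactly when $\theta$ is constant, that is, when $\xi=0$. This
means that $P$ has barycenter $0$ for Lebesgue measure. By symmetry this holds for
the triangle, the square and the hexagon of the first three surfaces. The polygon
of $\Blow{}$ is the triangle minus one corner, and that of $\Blow{2}$ is the
hexagon plus one corner. A corner has nonzero barycenter, hence so do these two
polygons.
\end{proof}

\begin{remark}
Subsequences can be removed by quoting uniqueness. Since
$|u^s(\cdot,T+2)-v|\le C$, the minimum point $a_{s+T+2}-a_s$ of $u^s(\cdot,T+2)$
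stays bounded. So as $t\to\infty$ the potentials $u^t(\cdot,0)$ subconverge smoothly
to solutions of $F\equiv0$ with minimum $0$ at the origin. There is only one such
solution by \cite[Theorem 1.1]{BB}, and the whole family converges.
\end{remark}

\section{Convergence on Fano Surfaces with Bounded Curvature}

Here we prove Theorem~\ref{thm:bounded}. Both ingredients are familiar: the
$H$-functional (see \cite{He}), and the description of limits of the flow as points
of an orbit closure (see for instance \cite{CSW}).

\begin{proof}
Noncollapsing and the fixed volume bound the diameter. By Hamilton's compactness
theorem \cite{Ha}, after passing to a subsequence there are diffeomorphisms
$\chi_i:\hat M\to M$ such that $\chi_i^*g(t_i+t)$, $|t|\le1$, and the parallel
tensors $J_i=\chi_i^*J$ converge smoothly to a K\"ahler Ricci flow $\hat g(t)$ on
$(\hat M,\hat J)$. The form $\Ric-\omega$ remains exact in the limit and the volume
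$V$ is unchanged. So $\hat M$ is a Fano surface with $c_1^2(\hat M)=c_1^2(M)$.

Write $\Ric-\omega=\ddb\rho$, normalized so that $d\lambda=e^\rho d\mathrm{vol}/V$ is
a probability measure. Put $H=\int\rho\,d\lambda$, which is nonnegative by Jensen's
inequality. From $\dot\rho=\Delta\rho+\rho-H$ we get
\[
 \dot H=\int\big((\rho-H)^2-|\bar\partial\rho|^2\big)\,d\lambda .
\]
Futaki's weighted Poincar\'e inequality \cite{Fu} states that the right side is at
most $0$, with equality only if $\nabla\rho$ is holomorphic. So $H$ has a limit as
$t\to\infty$. The Ricci potentials converge with the metrics, because
$\Delta\rho=R-2$. Hence $H$ is constant along $\hat g(t)$, and $\hat g(0)$ is a KRS.

It remains to find a biholomorphism $\psi:(M,J)\to(\hat M,\hat J)$, for then
$\Phi_i=\chi_i\circ\psi$ and $h=\psi^*\hat g(0)$ are as required. Take $k$ with
$-kK_M$ and $-kK_{\hat M}$ very ample. By Kodaira vanishing and Riemann--Roch their
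spaces of sections have the same dimension $N+1$. By elliptic estimates, orthonormal
bases for $J_i$ subconverge smoothly to an orthonormal basis for $\hat J$. The
resulting surfaces $Y_i\cong M$ in $\CP^N$ thus converge to $Y\cong\hat M$ in the
Chow variety. All $Y_i$ lie in one orbit of $PGL(N+1,\C)$, and the stabilizers of
$Y_i$ and $Y$ are $\Aut(M)$ and $\Aut(\hat M)$.

The boundary of an algebraic orbit consists of orbits of smaller dimension
\cite[I.1.8]{Bo}. So if $Y$ were not in the orbit of the $Y_i$, we would have
$\dim\Aut(\hat M)>\dim\Aut(M)$. But a Fano surface is $\CP^1\times\CP^1$ or the
blowup of $\CP^2$ at $9-c_1^2$ points in general position, and in each case
$\dim\Aut=\max(2c_1^2-10,0)$. The two dimensions agree, so $\hat M\cong M$.
\end{proof}

\section{Structure of Deepest Bubbles}

Finally we prove Theorem~\ref{thm:bubble}. Suppose that
$Q_i=|Rm|(x_i,t_i)=\max_{M\times[0,t_i]}|Rm|\to\infty$. A \emph{deepest bubble} $X$
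is a smooth pointed limit of $(M,Q_ig(t_i),J,x_i)$. Let $\chi_i$ be the embeddings
of compact subsets of $X$ into $M$ which realize the convergence.

\begin{proof}
By Proposition~\ref{prop:perelman} and \cite{Ha}, $X$ is the last time slice of a
complete ancient flow $\dot g=-\Ric$ with $R\equiv0$ and $\Vol B(p,r)\ge\kappa r^4$
for all $r>0$. The equation $\dot R=\Delta R+|\Ric|^2$ gives $\Ric=0$. On $M$ the
integral $\int(|Rm|^2-R^2)$, in K\"ahler norms, is cohomological, and $\int|Rm|^2$
is scale invariant. Hence $\int_X|Rm|^2<\infty$.

We bound $\pi_1(X)$ by the volume argument of \cite{An}. In the universal cover
$\tilde X$, the part of a Dirichlet domain within distance $r$ of its center has
volume at least $\kappa r^4$. Any $k$ given translates of this part have disjoint
interiors and lie in a ball of radius $r+c$, with $c$ independent of $r$. Bishop's
inequality gives $k\kappa r^4\le\frac{\pi^2}{2}(r+c)^4$. Letting $r\to\infty$, we
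see that $\pi_1(X)$ is finite.

The surface $\tilde X$ is simply connected, K\"ahler and Ricci flat, so its holonomy
lies in $SU(2)$ and it is hyper K\"ahler. It is ALE by the theorem of \cite{BKN}
that a complete Ricci flat 4-manifold with Euclidean volume growth and
$\int|Rm|^2<\infty$ is ALE.

If $Z\subset X$ were a compact holomorphic curve, its area would be a finite
positive number equal to $\lim2\pi Q_i\,\langle c_1(M),(\chi_i)_*[Z]\rangle$. This is
impossible, because the pairings are integers and $Q_i\to\infty$.
\end{proof}

\end{document}
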